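\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Uc}{\mathbb{U}^{\mathfrak{c}}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Vd}{\mathbb{V}^{\otimes d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\End}{\operatorname{End}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[A short proof of Schur duality with three parameters]{A short proof of the three-parameter Schur duality of affine type C}
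\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the Schur duality, due to Fan, Lai, Li, Luo, Wang and Watanabe, between a coideal subalgebra of quantum affine $\mathfrak{sl}_n$ and the three-parameter affine Hecke algebra of type C. The argument rests on a cyclic vector and uses no Schur algebra. It also covers the equal parameter specializations and the three variants of the duality.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schur duality says that a general linear group and a symmetric group generate each other's centralizers on a tensor space. Its quantum form is due to Jimbo \cite{Jim86}, and affine versions in type A appear in \cite{CP96,Gr99}. For Hecke algebras of type B, the place of the quantum group is taken by a coideal subalgebra in the sense of \cite{Le99,Ko14}; see \cite{BW18,BWW18}.

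Fan, Lai, Li, Luo, Wang and Watanabe \cite[Theorem~3.7]{FL+20} obtained such a duality in affine type C. They showed that a coideal subalgebra $\Uc$ of quantum affine $\mathfrak{sl}_n$ and the three-parameter Hecke algebra $\HH$ of affine type $C_d$ form double centralizers on a tensor space $\Vd$, for even $n\ge 2d+2$. Our purpose is to give a simpler proof of this theorem, for the same actions and in the same range.

The original proof checks the Hecke relations and the commutativity of the actions on an eight-case formula for the generator $T_0$. It then passes to the Coxeter generators of $\HH$, identifies $\Vd$ with a sum of permutation modules, and introduces the double coset basis of an affine Schur algebra. Its longest step expresses the generators of $\Uc$ in that basis. The recent extension to superalgebras by Cui \cite{Cui26} follows the same plan. The Schur algebra itself has been studied further in \cite{LY25,LXY26}.

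We argue in a different order. Let $A$ be the image of $\Uc$ in $\End(\Vd)$, let $m=v_1\otimes\cdots\otimes v_d$, and let $1_\omega$ be the projection onto the weight space containing $m$. Without reference to $\HH$, we show that
\[
A1_\omega A=A \qquad\text{and}\qquad Am=\Vd .
\]
For this it is enough to know which basis vectors occur when a generator of $\Uc$ is applied, and that their coefficients are monomials in the parameters. The exponents never have to be computed. The commutativity of the two actions reduces to one check on four vectors and one on three. Since $m$ is cyclic, the Hecke relations can then be tested on $m$ alone, and both centralizer statements follow in a few lines.

Several ingredients have earlier sources. Reduction to a regular weight is the usual route to a double centralizer property for Schur algebras; see \cite{Gr99}. Chains of weights leading to $\omega$, and products $\bff_i\be_i$ on the weight $\omega$, occur in the proof of \cite[Proposition~3.6]{FL+20}, where they are evaluated inside the Schur algebra. Testing identities on a cyclic tensor with distinct entries is a device of Chari and Pressley \cite[\S4]{CP96}. The divided difference form of the Hecke operators comes from the Bernstein--Lusztig relations \cite{Lu89}, and is also used in \cite{KMS95,Cui26}. What we add is the direct proof of the two displayed facts, and their use in place of the computations above. No result of \cite{FL+20} is assumed.

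Section~\ref{sec:alg} defines the operators on $\Vd$ and proves that they commute. Section~\ref{sec:Schur} proves the duality and treats its specializations. Section~\ref{sec:var} gives the changes needed for the three variants in \cite[\S4]{FL+20}.

\section{Quantum algebras and Hecke algebras}\label{sec:alg}

Throughout, $q,q_0,q_1$ are indeterminates and
\[
\FF=\QQ(q,q_0,q_1),\qquad p=q_0^{-1}q_1,\qquad r\ge d\ge 1,\qquad n=2r+2 .
\]
Congruences are modulo $n$. The symbol $*$ stands for a monomial $q^aq_0^bq_1^c$ with $a,b,c\in\ZZ$, which may change from one occurrence to the next.

\subsection{The quantum loop algebra}

Let $\UU=\UU(\widehat{\mathfrak{sl}}_n)$ be the quantum loop algebra over $\FF$, with Chevalley generators $\bE_i,\bF_i,\bK_i^{\pm1}$ $(i\in\ZZ/n\ZZ)$ and comultiplication
\[
\Delta(\bE_i)=\bE_i\otimes\bK_i^{-1}+1\otimes\bE_i,\qquad
\Delta(\bF_i)=\bF_i\otimes1+\bK_i\otimes\bF_i,\qquad
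\Delta(\bK_i)=\bK_i\otimes\bK_i .
\]
Its natural module $\VV$ has a basis $\{v_j\mid j\in\ZZ\}$. For $j\equiv i$ we have
\[
\bE_iv_{j+1}=v_j,\qquad \bF_iv_j=v_{j+1},\qquad \bK_iv_j=qv_j,\qquad \bK_iv_{j+1}=q^{-1}v_{j+1}.
\]
The remaining basis vectors are killed by $\bE_i,\bF_i$ and fixed by $\bK_i$.

The module $\Vd$ has the basis $M_g=v_{g_1}\otimes\cdots\otimes v_{g_d}$ $(g\in\ZZ^d)$. Let $z_a$ be the operator, written on the right, which adds $n$ to the entry $g_a$. Then $\Vd$ is a free module over $R=\FF[z_1^{\pm1},\dots,z_d^{\pm1}]$, and $\UU$ acts $R$-linearly.

\subsection{The coideal subalgebra}

Let $\Uc=\Uc(\widehat{\mathfrak{sl}}_n)$ be the subalgebra of $\UU$ generated by $\be_i,\bff_i,\bk_i^{\pm1}$ $(0\le i\le r)$, where
\[
\be_i=\bE_i+\varsigma_i\bF_{-i-1}\bK_i^{-1},\qquad
\bff_i=\bE_{-i-1}+\varsigma_i'\bF_i\bK_{-i-1}^{-1},\qquad
\bk_i=\bK_i\bK_{-i-1}^{-1}.
\]
Here $(\varsigma_0,\varsigma_0')=(q_0^{-1},q_1q^{-1})$, $(\varsigma_r,\varsigma_r')=(q^{-1},p^{-1})$, and $\varsigma_i=\varsigma_i'=1$ otherwise. In \cite[\S2.2]{FL+20} the algebra is given by a presentation and acts through this subalgebra, so the presentation will play no role. We have $\Delta(\Uc)\subset\Uc\otimes\UU$, because $\Delta(\bk_i)=\bk_i\otimes\bk_i$ and
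\begin{align*}
\Delta(\be_i)&=\be_i\otimes\bK_i^{-1}+1\otimes\bE_i+\varsigma_i\bk_i^{-1}\otimes\bF_{-i-1}\bK_i^{-1},\\
\Delta(\bff_i)&=\bff_i\otimes\bK_{-i-1}^{-1}+1\otimes\bE_{-i-1}+\varsigma_i'\bk_i\otimes\bF_i\bK_{-i-1}^{-1}.
\end{align*}
Let $\Psi\colon\Uc\to\End_\FF(\Vd)$ be the action, and put $A=\Psi(\Uc)$.

The \emph{level} of an integer $j$ is its distance to $n\ZZ$. It lies in $\{0,1,\dots,r+1\}$, and we call the levels $1,\dots,r$ \emph{inner}. The \emph{neighbors} of $j$ are $j\pm1$. An integer of inner level $i$ has one neighbor of level $i-1$ and one of level $i+1$. Both neighbors of an integer of level $0$ have level $1$, and both neighbors of an integer of level $r+1$ have level $r$.

\begin{lem}\label{lem:move}
We have $\be_iM_g=\sum *M_{g'}$, where $g'$ runs over the tuples obtained from $g$ by replacing one entry of level $i+1$ by a neighbor of level $i$. The same holds for $\bff_i$ with the levels $i$ and $i+1$ interchanged.
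\end{lem}

\begin{proof}
Each term of the iterated coproduct of $\bE_j$ or $\bF_j$ has that generator in one position and powers of $\bK_j$ in the others. So, up to monomials, the first summand of $\be_i$ lowers an entry $\equiv i+1$ by one, and the second raises an entry $\equiv-i-1$ by one. The summands of $\bff_i$ lower an entry $\equiv-i$ and raise an entry $\equiv i$, respectively.
\end{proof}

The \emph{weight} of $g$, or of $M_g$, is $\lambda=(\lambda_0,\dots,\lambda_{r+1})$, where $\lambda_i$ counts the entries of level $i$. Let $1_\lambda$ be the projection of $\Vd$ onto the span of the $M_g$ of weight $\lambda$.

\begin{lem}\label{lem:wt}
Each $1_\lambda$ lies in $A$.
\end{lem}

\begin{proof}
On weight $\lambda$, the element $\bk_i$ acts by $q^{\lambda_i'-\lambda_{i+1}'}$, where $\lambda'$ is obtained from $\lambda$ by doubling $\lambda_0$ and $\lambda_{r+1}$. Since $\sum_i\lambda_i=d$, these eigenvalues determine $\lambda$. There are finitely many weights, so $1_\lambda$ is a polynomial in the $\Psi(\bk_i)$.
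\end{proof}

\subsection{The affine Hecke algebra}

Let $W_0$ be the group of signed permutations, with Coxeter generators $s_0,\dots,s_{d-1}$. It acts on $\ZZ^d$ from the right: $s_0$ negates $g_1$, and $s_i$ exchanges $g_i$ and $g_{i+1}$. On $R$, the element $s_0$ inverts $z_1$, and $s_i$ exchanges $z_i$ and $z_{i+1}$. We use the following standard fact \cite[Proposition~8.1.2]{BB05}. If $w\in W_0$, $g=(1,\dots,d)w$ and $g_0:=0$, then
\begin{equation}\label{eq:desc}
\ell(ws_i)>\ell(w)\iff g_i<g_{i+1}\qquad(0\le i<d).
\end{equation}

The $\FF$-algebra $\HH$ is generated by $T_0,\dots,T_{d-1}$ and commuting invertible elements $X_1,\dots,X_d$. The $T_i$ satisfy the braid relations of $W_0$, and the other relations are
\begin{gather}
(T_0-q_0^{-1})(T_0+q_1)=0,\qquad (T_i-q^{-1})(T_i+q)=0\quad(i\ne0),\label{eq:quad}\\
T_0X_1^{-1}T_0=pX_1+(p-1)T_0,\qquad T_iX_iT_i=X_{i+1}\quad(i\neq0),\label{eq:BL}
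\end{gather}
together with $T_iX_j=X_jT_i$ for $j\ne i,i+1$. Given \eqref{eq:quad}, the relations \eqref{eq:BL} are equivalent to
\begin{equation}\label{eq:BL2}
X_1^{-1}T_0=(T_0+q_1-q_0^{-1})X_1+p-1,\qquad X_iT_i=(T_i+q-q^{-1})X_{i+1}.
\end{equation}
These relations allow every $X_a^{\pm1}$ to be moved to the right of the $T_i$. Hence $\HH$ is spanned by the elements $T_wX^c$ $(w\in W_0,\ c\in\ZZ^d)$. Here $T_w$ is the product along a reduced word for $w$, and $X^c=X_1^{c_1}\cdots X_d^{c_d}$.

\subsection{Hecke operators on the tensor space}

Let $I=\{-r,\dots,r+1\}$, so that the $M_g$ with $g\in I^d$ form an $R$-basis of $\Vd$. For these $g$ and for $1\le i<d$, put
\begin{align}
M_gT_i&=\begin{cases}
M_{gs_i}&\text{if }g_i<g_{i+1},\\
q^{-1}M_g&\text{if }g_i=g_{i+1},\\
M_{gs_i}+(q^{-1}-q)M_g&\text{if }g_i>g_{i+1},
\end{cases}\label{eq:Ti}\\
M_gT_0&=\begin{cases}
pM_{gs_0}&\text{if }g_1=r+1,\\
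M_{gs_0}&\text{if }0<g_1\le r,\\
q_0^{-1}M_g&\text{if }g_1=0,\\
pM_{gs_0}+(q_0^{-1}-q_1)M_g&\text{if }g_1<0.
\end{cases}\label{eq:T0}
\end{align}
We extend $T_0,\dots,T_{d-1}$ to $\FF$-linear operators on $\Vd$ by the rule
\begin{equation}\label{eq:rule}
(vP)T_i=(vT_i)P^{s_i}+v\,\partial_i(P)\qquad(P\in R),
\end{equation}
applied to $v=M_g$ with $g\in I^d$, where
\[
\partial_0(P)=\big((q_1-q_0^{-1})z_1^{-1}+p-1\big)\frac{P-P^{s_0}}{z_1-z_1^{-1}},\qquad
\partial_i(P)=(q^{-1}-q)z_i\frac{P-P^{s_i}}{z_i-z_{i+1}}\quad(i\ne0).
\]
Since $\partial_i(PQ)=\partial_i(P)Q^{s_i}+P\partial_i(Q)$, the rule \eqref{eq:rule} then holds for all $v\in\Vd$. The operator $T_0$ involves only the first tensor factor, and $T_i$ only the factors $i$ and $i+1$. All of them preserve weights. Finally, let $X_a$ act by $z_a^{-1}$.

These are the operators of \cite[\S2.4]{FL+20}; the eight-case formula there results from expanding $\partial_0(z_1^j)$ as a geometric sum. We do not yet claim that they satisfy the relations of $\HH$.

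\begin{prop}\label{prop:comm}
The operators $T_0,\dots,T_{d-1}$ and $X_a^{\pm1}$ commute with $\Uc$.
\end{prop}

\begin{proof}
This is clear for the $X_a$. For an $R$-linear operator $u$, put $C(v)=u(vT_i)-(uv)T_i$. By \eqref{eq:rule} we have $C(vP)=C(v)P^{s_i}$. So it suffices to check commutation on an $R$-basis, which we may choose to suit $u$.

(1) For $i\ge1$ we show that $T_i$ commutes with all of $\UU$. This is known from \cite{Jim86,KMS95}, and we include the argument. We may assume $d=2$ and $i=1$.

First, \eqref{eq:Ti} remains valid whenever $|g_1-g_2|<n$. Indeed, $T_1$ commutes with $z_1z_2$, so the only new cases are $g=(a+n,b)$ and $g=(b,a+n)$ with $a<b$ in $I$. For these, \eqref{eq:rule} gives
\begin{align*}
M_{a,b}z_1T_1&=M_{b,a}z_2+(q^{-1}-q)M_{a,b}z_1,\\
M_{b,a}z_2T_1&=\big(M_{b,a}T_1-(q^{-1}-q)M_{b,a}\big)z_1=M_{a,b}z_1,
\end{align*}
as required.

Clearly $T_1$ commutes with each $\bK_j$. For $\bE_j$ and $\bF_j$, use the $R$-basis $M_g$ with $j\le g_1,g_2<j+n$. Suppose that at most one entry of $g$ lies in $\{j,j+1\}$. Then each of $\bE_j,\bF_j$ either kills both $M_g$ and $M_{gs_1}$, or changes that entry with coefficient $1$ and preserves the order of the two entries. So $C(M_g)=0$ by \eqref{eq:Ti}. The other four basis vectors span
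\[
\langle M_{j,j},\ M_{j+1,j}+qM_{j,j+1},\ M_{j+1,j+1}\rangle\ \oplus\ \langle M_{j,j+1}-qM_{j+1,j}\rangle .
\]
Both summands are stable under $\bE_j$ and $\bF_j$, and $T_1$ acts on them by the scalars $q^{-1}$ and $-q$.

(2) For $T_0$ we may assume $d=1$, since $\Delta(\Uc)\subset\Uc\otimes\UU$. As $T_0$ preserves levels, it commutes with the $\bk_i$. For $0<i<r$, the operators $\be_i$ and $\bff_i$ are given by $v_{\pm(i+1)}\mapsto v_{\pm i}$ and $v_{\pm i}\mapsto v_{\pm(i+1)}$, and they vanish on the other levels. They commute with $T_0$ because \eqref{eq:T0} has the same form on all inner levels.

The cases $i=0$ and $i=r$ are one computation, with the following data.
\[
\begin{array}{c|c|ccc|cc|cc}
 i&S&x&y&w&\alpha&\beta&\pi&\iota\\ \hline
0&T_0&v_1&v_{-1}&v_0&q_0^{-1}&q_1&\be_0&\bff_0\\
r&T_0z_1&v_r&v_{r+2}&v_{r+1}&p&1&p\bff_r&\be_r
\end{array}
\]
The vectors $x,y,w$ form an $R$-basis for the levels $i$ and $i+1$, and $\pi,\iota$ vanish on the other levels. In both rows, the definitions give
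\begin{gather}
xS=y,\qquad yS=\alpha\beta x+(\alpha-\beta)y,\qquad wS=\alpha w,\label{eq:S}\\
\pi x=w,\qquad \pi y=\alpha w,\qquad \iota w=y+\beta x,\qquad \pi w=\iota x=\iota y=0.\notag
\end{gather}
(For $yS$ in the second row, apply \eqref{eq:rule} to $y=v_{-r}z_1$.) Thus $\pi(xS)=\alpha w$, $\pi(yS)=\alpha^2w$ and $(y+\beta x)S=\alpha(y+\beta x)$. So $\pi$ and $\iota$ commute with $S$ on $x,y,w$. Being $R$-linear, they also commute with $T_0$ on these vectors.
\end{proof}

\section{The duality in three parameters}\label{sec:Schur}

\subsection{A cyclic vector}

Let $m=M_{(1,\dots,d)}$. Its weight $\omega$ has $\omega_1=\dots=\omega_d=1$, and all other $\omega_i$ are $0$. The next two propositions use only Lemmas~\ref{lem:move} and~\ref{lem:wt}.

\begin{prop}\label{prop:ideal}
We have $A1_\omega A=A$.
\end{prop}

\begin{proof}
Think of a weight $\lambda$ as a placement of $d$ tokens, with $\lambda_i$ tokens on level $i$. A \emph{slide} moves one token from a level $i$ to an adjacent level $j$ that is inner and empty.

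Suppose that such a slide turns $\lambda$ into $\mu$. Let $u$ be the generator that moves entries from level $i$ to level $j$, and $u'$ the one that moves them from $j$ to $i$. If $g$ has weight $\lambda$, then $uM_g$ is a nonempty sum of terms $*M_{g'}$. Each $g'$ has exactly one entry of level $j$, and this entry has exactly one neighbor of level $i$. Hence $u'M_{g'}=*M_g$, and
\begin{equation}\label{eq:cg}
u'uM_g=c_gM_g,\qquad c_g\text{ a nonempty sum of monomials}.
\end{equation}
In particular $c_g\ne0$. By $R$-linearity, $c_g$ depends only on $g$ modulo $n$, so it takes finitely many values. Therefore $1_\lambda$ is a polynomial without constant term in $u'1_\mu u1_\lambda$, and $1_\lambda\in A1_\mu A$.

Since $1=\sum_\lambda1_\lambda$, it remains to turn any $\lambda$ into $\omega$ by slides. Call a level \emph{crowded} if it is inner with at least two tokens, or is not inner and has a token. If some level is crowded, then some inner level is empty, because $d\le r$. Choose a crowded level $i$ and an empty inner level $j$ as close together as possible. The levels between them hold one token each. Slide these tokens one step toward $j$, beginning with the nearest, and then slide one token out of $i$. This increases the number of occupied inner levels. Repeating, we reach a weight with no crowded level. Sliding its tokens down as far as possible gives $\omega$.
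\end{proof}

\begin{prop}\label{prop:cyc}
We have $Am=\Vd$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ideal}, $\Vd=A1_\omega\Vd$. So it suffices to show that $M_g\in Am$ for all $g$ of weight $\omega$.

The multiples of $r+1$ cut the real line into open intervals, which we call \emph{cells}. A cell contains one integer of each inner level, and its endpoints have levels $0$ and $r+1$. For $g$ of weight $\omega$, define $\sigma_0g,\dots,\sigma_dg$ as follows:
\begin{itemize}
\item $\sigma_0$ reflects the entry of level $1$ in the level $0$ endpoint of its cell;
\item $\sigma_i$, for $0<i<d$, interchanges the levels of the entries of levels $i$ and $i+1$, keeping each entry in its cell;
\item $\sigma_d$ reflects the entry of level $d$ in the level $r+1$ endpoint of its cell.
\end{itemize}
These moves connect any two tuples of weight $\omega$. Indeed, $\sigma_1,\dots,\sigma_{d-1}$ redistribute the levels arbitrarily without changing any cell. After giving a chosen entry level $1$ or $d$, we can use $\sigma_0$ or $\sigma_d$ to move it alone into either adjacent cell.

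Now put
\[
b_i=\bff_i\be_i\quad(0\le i<d),\qquad b_d=\be_d\cdots\be_{r-1}(\be_r\bff_r)\bff_{r-1}\cdots\bff_d .
\]
Lemma~\ref{lem:move} gives
\begin{equation}\label{eq:b}
b_iM_g=*M_g+*M_{\sigma_ig}\qquad(0\le i\le d).
\end{equation}
For $0<i<d$, this is because $\be_i$ produces a second entry of level $i$, and $\bff_i$ moves either of the two to level $i+1$. For $i=0$ and $i=d$, a single entry travels to an endpoint of its cell and comes back on either side. By \eqref{eq:b}, $M_g\in Am$ implies $M_{\sigma_ig}\in Am$, and the proposition follows.
\end{proof}

\subsection{The double centralizer property}

\begin{prop}\label{prop:free}
The operators $T_i$ and $X_a^{\pm1}$ make $\Vd$ a right $\HH$-module. The map $h\mapsto mh$ is a bijection from $\HH$ onto $1_\omega\Vd$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:comm} and~\ref{prop:cyc}, a relation among these operators holds as soon as it holds on $m$. By \eqref{eq:desc}, \eqref{eq:Ti} and \eqref{eq:T0}, every reduced word $s_{i_1}\cdots s_{i_l}$ for $w\in W_0$ satisfies
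\[
mT_{i_1}\cdots T_{i_l}=M_{(1,\dots,d)w}.
\]
This proves the braid relations. The same formulas give $mT_0^2=pm+(q_0^{-1}-q_1)mT_0$ and $mT_i^2=m+(q^{-1}-q)mT_i$ for $i\neq0$, which proves \eqref{eq:quad}. The relations \eqref{eq:BL2} are the cases $P=z_1$ and $P=z_i^{-1}$ of \eqref{eq:rule}. The remaining relations are obvious.

Finally, $mT_wX^c=M_{(1,\dots,d)w-nc}$, and every tuple of weight $\omega$ arises in this way from exactly one pair $(w,c)$. So $h\mapsto mh$ sends the spanning family $\{T_wX^c\}$ of $\HH$ bijectively to a basis of $1_\omega\Vd$.
\end{proof}

\begin{thm}[{\cite[Theorem~3.7]{FL+20}}]\label{thm:main}
For $r\ge d\ge1$, the actions of $\Uc$ and $\HH$ on $\Vd$ commute, and
\[
\Psi(\Uc)=\End_\HH(\Vd),\qquad \End_{\Uc}(\Vd)\simeq\HH^{op}.
\]
\end{thm}

\begin{proof}
The actions commute by Proposition~\ref{prop:comm}, and $\HH$ acts faithfully by Proposition~\ref{prop:free}.

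Let $\phi\in\End_{\Uc}(\Vd)$. It commutes with $1_\omega\in A$, so $\phi(m)=mh$ for some $h\in\HH$. Since $m$ generates $\Vd$ over $A$, the map $\phi$ is the action of $h$.

Let $\phi\in\End_\HH(\Vd)$. By Proposition~\ref{prop:ideal}, we can write $1=\sum_ja_j1_\omega a_j'$ with $a_j,a_j'\in A$. By Proposition~\ref{prop:cyc}, there are $a_j''\in A$ with $\phi(a_jm)=a_j''m$. The $\HH$-linear maps $\phi a_j$ and $a_j''$ agree on $m$, hence on $m\HH=1_\omega\Vd$. Therefore
\[
\phi=\sum_j\phi a_j1_\omega a_j'=\sum_ja_j''1_\omega a_j'\in A.\qedhere
\]
\end{proof}

\subsection{Special values of the parameters}

The proof used two properties of the parameters. That $q$ is not a root of unity was needed in Lemma~\ref{lem:wt} and for the direct sum in Proposition~\ref{prop:comm}. That sums of monomials are nonzero was needed in \eqref{eq:cg}. So the same proof gives the following.

\begin{cor}\label{cor:spec}
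Theorem~\ref{thm:main} holds over any field with nonzero elements $q,q_0,q_1$, provided that $q$ is not a root of unity and no nonempty sum of monomials $q^aq_0^bq_1^c$ vanishes.
\end{cor}

This applies over $\QQ(q)$ to $(q_0,q_1)=(1,q^2)$, $(q,q)$ and $(1,1)$, and over $\QQ(q,q_1)$ to $q_0=q_1$. These are the specializations associated with the types B, C and D in \cite[\S3.3]{FL+20}.

\section{The three variants}\label{sec:var}

Let $\Theta$ be a nonempty subset of $\{0,r+1\}$, and let $\VV_\Theta$ be spanned by the $v_j$ whose level is not in $\Theta$. Then $\VV_\Theta^{\otimes d}$ is a sum of weight spaces of $\Vd$. So it is an $\HH$-submodule, and it contains $1_\omega\Vd$.

The space $\VV_\Theta$ is the natural module of quantum affine $\mathfrak{sl}_{n-|\Theta|}$, with the following labeling. For each $\theta\in\Theta$, the Chevalley generators with indices $\theta-1$ and $\theta$ are replaced by one triple $\bE_{(\theta)},\bF_{(\theta)},\bK_{(\theta)}$. For $j\equiv\theta$, this triple acts on $v_{j-1},v_{j+1}$ as $\bE_j,\bF_j,\bK_j$ acted on $v_j,v_{j+1}$.

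Let $\UU^\Theta$ be the subalgebra generated by the $\be_i,\bff_i,\bk_i^{\pm1}$ with $i,i+1\notin\Theta$, together with
\begin{align*}
\bt_0&=\bE_{(0)}+qp\,\bF_{(0)}\bK_{(0)}^{-1}+\kappa_0\bK_{(0)}^{-1}&&\text{if }0\in\Theta,\\
\bt_r&=\bE_{(r+1)}+qp^{-1}\bF_{(r+1)}\bK_{(r+1)}^{-1}+\kappa_r\bK_{(r+1)}^{-1}&&\text{if }r+1\in\Theta,
\end{align*}
where $\kappa_0=(q_1-q_0^{-1})/(q-q^{-1})$ and $\kappa_r=(1-p^{-1})/(q-q^{-1})$. The choices $\Theta=\{r+1\}$, $\{0\}$ and $\{0,r+1\}$ give the coideal subalgebras of types $\jmath\imath$, $\imath\jmath$ and $\imath\imath$ in \cite[\S4]{FL+20}.

\begin{thm}
For $r\ge d\ge1$, the image of $\UU^\Theta$ in $\End_\FF(\VV_\Theta^{\otimes d})$ is $\End_\HH(\VV_\Theta^{\otimes d})$, and $\End_{\UU^\Theta}(\VV_\Theta^{\otimes d})\simeq\HH^{op}$.
\end{thm}

\begin{proof}
Part (1) of the proof of Proposition~\ref{prop:comm} applies to the new triples, with $\theta-1,\theta+1$ in place of $j,j+1$. For part (2), each term of $\Delta(\bt_i)$ has $\bt_i$ or $1$ as its first factor, so again we may take $d=1$. With the notation of \eqref{eq:S}, on the $S$-stable span of $x$ and $y$ we have
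\[
\bt_0=S+q\kappa_0,\qquad \bt_r=p^{-1}S+q^{-1}\kappa_r,
\]
in the first and second row respectively. On the other levels $\bt_i$ is the scalar $\kappa_i$. Hence $\bt_i$ commutes with $T_0$.

Lemma~\ref{lem:wt} and Proposition~\ref{prop:ideal} hold with the same proofs, for the weights that vanish on $\Theta$. Indeed, a slide ends on an inner level, so it only uses generators of $\UU^\Theta$. In Proposition~\ref{prop:cyc}, replace $b_0$ by $\bt_0$ if $0\in\Theta$, and replace the factor $\be_r\bff_r$ of $b_d$ by $\bt_r$ if $r+1\in\Theta$. Then $b_iM_g\in\FF M_g+*M_{\sigma_ig}$, which suffices. The proof of Theorem~\ref{thm:main} now applies unchanged.
\end{proof}

\end{document}
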